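\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Tight Bounds for $k$-Mer-Based and Local Algorithms\\ for Trace Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-mer-based algorithm for trace reconstruction recovers $x\in\{0,1\}^n$ from an estimate of its $k$-mer density map. The accuracy it needs is set by the least $\ell_1$-distance $\Delta(n,k)$ between the maps of two distinct strings. For $k$ of order $n^{1/5}$, work of Cheng, Grigorescu, Li, Sudan and Zhu and of Chase placed $\log(1/\Delta)$ between $n^{1/5}\log^{1/2}n$ and $n^{1/5}\log^5n$.

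We determine $\log(1/\Delta)$ up to constants for every $k$. For fixed deletion probability, and up to an additive constant, it has order
\[
\min\bigl\{\,n/k^2,\ (n\log^2(2k)/k^2)^{1/3}\,\bigr\}.
\]
At $k=n^{1/5}$ this is $n^{1/5}\log^{2/3}n$. It follows that the optimal cost of a $k$-mer-based algorithm is $\exp(\Theta(n^{1/5}\log^{2/5}n))$. We also find the dependence on the deletion probability $p$ for $p\le1-n^{-1/2}$.

We then show that the larger class of local statistical query algorithms has the same optimal cost. For every locality $\ell\ge n^{1/5}$, the logarithm of the inverse of the best tolerance is $(1+n/\ell^2)^{1/3}$, up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

A \emph{trace} $\tilde x$ of a string $x\in\{0,1\}^n$ is what remains after each bit is deleted independently with probability $p$. We write $q=1-p$. Trace reconstruction \cite{BKKM} asks how many independent traces are needed to identify $x$. For constant $p$, the bound $\exp(O(n^{1/3}))$ of \cite{DOS,NP} was lowered to $\exp(O(n^{1/5}\log^5n))$ by Chase \cite{Cha}, and recently to a quasipolynomial by Burudgunte, Valiant and Wang \cite{BVW}. Chase's algorithm needs only statistics of short contiguous patterns. This paper determines how much such statistics can reveal.

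\paragraph{Algorithms based on $k$-mer statistics}
Indices start at $0$, and $x[i:j]$ denotes $x_i\cdots x_j$.

\begin{definition}[\cite{MS}]
The \emph{$k$-mer density map} $K_x$ has, for $w\in\{0,1\}^k$ and $0\le i<n$, the entry
\[
K_{w,x}[i]=\sum_{j=0}^{n-k}\binom ji p^{j-i}q^i\,\ind{x[j:j+k-1]=w}.
\]
We put $\Delta(n,k)=\min_{x\ne y}\|K_x-K_y\|_1$.
\end{definition}

In the model of Cheng, Grigorescu, Li, Sudan and Zhu \cite{CGLSZ}, a \emph{$k$-mer-based algorithm} receives $K_x$ with $\ell_1$-error at most $\eps\le1$ and is charged the \emph{cost} $2^k/\eps$. Reconstruction is possible exactly when $\eps<\Delta(n,k)/2$. Their main theorem is the first bound below, and they derive the second from \cite{Cha}:
\[
\Delta(n,k)\le e^{-\Omega(n^{1/5}\sqrt{\log n})}\quad(k\le n^{1/5}),
\qquad
\Delta(n,2n^{1/5})\ge e^{-O(n^{1/5}\log^5n)}.
\]

\paragraph{Algorithms based on local statistical queries}
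Chen, De, Lee and Servedio \cite{CDLS} allow any bounded function of $\ell$ consecutive bits of the trace, which is padded with zeros. An oracle returns the expectation of the function to within a \emph{tolerance} $\tau$.

\begin{definition}
Let $d_\ell(x,y)$ be the maximum over $i$ of the $\ell_1$-distance between the laws of $\tilde x[i:i+\ell-1]$ and $\tilde y[i:i+\ell-1]$. We put $\tau(n,\ell)=\min_{x\ne y}d_\ell(x,y)$.
\end{definition}

With $[-1,1]$-valued queries, reconstruction is possible exactly when $\tau<\tau(n,\ell)/2$. The natural cost is $2^\ell/\tau$. It is shown in \cite{CDLS} that $\tau(n,\ell)\le\exp(-\Omega(n^{1/5}/\log^{2/5}n))$ for $\ell\le cn^{1/5}/\log^{2/5}n$, and that locality $\widetilde O(n^{1/5})$ with tolerance $\exp(-\widetilde O(n^{1/5}))$ suffices.

\subsection{Our Contributions}

\paragraph{The power of $k$-mer-based algorithms}
Logarithms are natural. Define
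\[
R=R(n,k)=\frac1k\sqrt{\frac{pn}{q}},\qquad
\Lambda(n,k)=\min\bigl\{R^2,\ (R\log 2k)^{2/3}\bigr\}.
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $1\le k\le n$ and $0<p\le1-n^{-1/2}$,
\[
c\,(1-p^{\,n-k+1})\,e^{-C\Lambda(n,k)}\ \le\ \Delta(n,k)\ \le\ C\,e^{-c\Lambda(n,k)}.
\]
\end{theorem}

The factor $1-p^{n-k+1}$ is at least $q$ for every $k$, and at least $1/3$ for $k\le n/2$. For fixed $p$ there are therefore three regimes:
\[
\Delta(n,k)=
\begin{cases}
\exp\bigl(-\Theta((n\log^2(2k)/k^2)^{1/3})\bigr),& 1\le k\le\sqrt{n/\log n},\\
\exp\bigl(-\Theta(n/k^2)+O(1)\bigr),&\sqrt{n/\log n}\le k\le\sqrt n,\\
\Theta(1),&\sqrt n\le k\le n.
\end{cases}
\]
For $k$ of order $n^{1/5}$ the exponent is $\Theta(n^{1/5}\log^{2/3}n)$, which improves both bounds of \cite{CGLSZ}. For $k=1$ we recover the exponent $(pn/q)^{1/3}$ of \cite{DOS}. Throughout, let $\ell_0=\lceil n^{1/5}\log^{2/5}n\rceil$.

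\begin{corollary}\label{cor:cost}
For fixed $p$, the least cost of a $k$-mer-based algorithm, over all $k$, is $\exp(\Theta(n^{1/5}\log^{2/5}n))$.
\end{corollary}

\begin{proof}
The quantity $\Lambda(n,k)$ is nonincreasing in the integer $k$, and $\Lambda(n,\ell_0)=\Theta(\ell_0)$. So $k\le\ell_0$ forces $1/\eps\ge e^{\Omega(\ell_0)}$, while $k>\ell_0$ forces $2^k>2^{\ell_0}$. The choice $k=\ell_0$ has cost $e^{O(\ell_0)}$.
\end{proof}

In particular, the lower bound $\exp(\Omega(n^{1/5}\sqrt{\log n}))$ on the cost drawn in \cite{CGLSZ} does not survive if their restriction $k\le n^{1/5}$ is dropped.

\paragraph{The power of local queries}

\begin{theorem}\label{thm:sq}
Fix $p\in(0,1)$. There are $c,C>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item For every $\ell\ge1$, $\ \tau(n,\ell)\le C\exp\bigl(-c\Lambda(n,\max\{\ell,\ell_0\})\bigr)$.
\item For every $\ell\ge C\ell_0$, $\ \tau(n,\ell)\ge\exp(-C\ell_0)$.
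\item For every $\ell\ge1$, $\ \tau(n,\ell)\ge\exp\bigl(-(1+n/\ell^2)^{1/3}\log^Cn\bigr)$.
\end{enumerate}
\end{theorem}

By parts 1 and 2, the optimal cost of local queries is also $\exp(\Theta(n^{1/5}\log^{2/5}n))$. By parts 1 and 3,
\[
\log\bigl(1/\tau(n,n^\alpha)\bigr)=\widetilde\Theta\bigl(n^{(1-2\alpha)/3}\bigr)\qquad(1/5\le\alpha<1/2),
\]
and inverse quasipolynomial tolerance is achievable exactly when $\ell\ge\sqrt n/\mathrm{polylog}\,n$.

\begin{remark}
We do not determine the order of $\log(1/\tau(n,\ell))$ for $\ell$ well below $n^{1/5}$, nor its logarithmic factors for $\ell$ well above $\ell_0$. Nothing here improves the known bounds for unrestricted trace reconstruction.
\end{remark}

\subsection{Overview of the techniques}

\paragraph{Distinguishing two density maps}
Following Robson \cite{Rob} and Chase \cite{Cha}, we pick a word whose occurrences in $x$ and in $y$ form different, well-separated sets. Chase's estimate for the resulting polynomial uses only the first gap in these sets. We use all the gaps, through an inequality of Ingham type. It gives a point within $O(1/k)$ of $1$ where the normalized polynomial has modulus $\Omega(1/k)$. A harmonic measure estimate, in the spirit of \cite{BE,BEK}, moves this bound to the disk that the channel lets us observe. We then recover the factor $1/k$ by summing over the placements of the word inside a $k$-mer.

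\paragraph{Lower bounds}
As in \cite{CGLSZ}, the hard strings consist of a run of zeros followed by isolated ones. For $k\lesssim\sqrt{n/\log n}$ we apply the pigeonhole principle to binomial moments, working directly in $\ell_1$. For larger $k$ we use an explicit finite difference.

\paragraph{Long local queries}
Part 3 of Theorem~\ref{thm:sq} follows the strategy of \cite{BVW}. Four ideas are theirs: zooming out from the first discrepancy, using an abrupt start to keep a Fourier transform large, applying a linearity test, and splitting one trace into several. At $\ell\approx\sqrt n$, part 3 is in essence their theorem. We give a self-contained version of the induction that tracks locality, stop it at scale $\ell$, and finish with harmonic measure.

\subsection{Related work}

The link between mean traces and polynomials on an arc comes from \cite{DOS,NP}. Density maps and their estimation are due to Mazooji and Shomorony \cite{MS}. The reduction from local queries to mean traces for sparse strings is from \cite{CDLS}. Extracting subword counts by extrapolation in the deletion rate appears in \cite{CDLSS,CDLS}.

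For unrestricted algorithms, recent preprints sharpen the quasipolynomial sample bound \cite{OAa}, achieve quasipolynomial time \cite{OAb}, and prove a lower bound of $n^{\Omega(\log\log n)}$ traces \cite{OAc}.

For the separating words problem, Xu \cite{Xu} and Kazana \cite{Kaz} reduced Chase's logarithmic factors by distinguishing sets of occurrences with low-degree polynomials. These are the closest relatives of Lemma~\ref{lem:sep}, which needs a lower bound on a disk rather than a nonzero moment. Ingham's inequality \cite{Ing} was extended to frequencies that come in close pairs in \cite{JTZ,BKL}. Lemma~\ref{lem:ingham} is a simple statement of that kind, which we prove directly.

\subsection{Organization}
Sections~\ref{sec:ub} and~\ref{sec:lb} prove the two inequalities of Theorem~\ref{thm:main}, and Section~\ref{sec:sq} proves Theorem~\ref{thm:sq}. The constants $c,C>0$ may change from line to line. They are absolute in Sections~\ref{sec:ub} and~\ref{sec:lb}, and may depend on $p$ in Section~\ref{sec:sq}.

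\section{$k$-mer-based algorithms: the upper bound}\label{sec:ub}

Put $\kappa=p/q$. For a polynomial $F(\zeta)$, let $\|F\|$ be the $\ell_1$-norm of the coefficients of $F(p+qz)$ as a polynomial in $z$. This norm is submultiplicative, $\|\zeta\|=1$, and $|F(\zeta)|\le\|F\|$ whenever $|\zeta-p|\le q$.

For a finite set $A$ of nonnegative integers write $P_A=\sum_{a\in A}\zeta^a$. Call $A$ \emph{$h$-separated} if distinct elements differ by at least $h$. Given $x,y$ and a word $w$, let $F_w=P_A-P_B$, where $A$ and $B$ are the sets of starting positions of $w$ in $x$ and in $y$. By the binomial theorem,
\begin{equation}\label{eq:norm}
\|K_x-K_y\|_1=\sum_{w\in\{0,1\}^k}\|F_w\|.
\end{equation}

\begin{lemma}\label{lem:sep}
Let $q\ge n^{-1/2}$ and $1\le h\le n$. If $A,B\subseteq\{0,\dots,n-1\}$ are distinct $h$-separated sets, then $\|P_A-P_B\|\ge (c/h)\,e^{-C\Lambda(n,h)}$.
\end{lemma}

\begin{proof}[Proof of the first inequality of Theorem~\ref{thm:main} using Lemma~\ref{lem:sep}]
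Let $x\neq y$.

\textbf{Case 1:} the prefixes or the suffixes of length $k-1$ differ. For $u\in\{0,1\}^{k-1}$, telescoping gives
\[
F_{u0}+F_{u1}-\zeta(F_{0u}+F_{1u})=\alpha-\beta\zeta^{n-k+1},
\]
where $\alpha=\ind{x\text{ starts with }u}-\ind{y\text{ starts with }u}$ and $\beta$ is defined likewise for suffixes. Choose $u$ with $(\alpha,\beta)\ne(0,0)$. The right side has norm at least $1-p^{n-k+1}$. By \eqref{eq:norm}, the left side has norm at most $2\|K_x-K_y\|_1$.

\textbf{Case 2:} both agree. Put $m=\lceil k/2\rceil$ and $h=\lceil m/2\rceil$, so that $k/4\le h\le k$. Let $u=u_0\cdots u_{m-2}$ be the common word that immediately precedes the first discrepancy.

One of the extensions $u0,u1$ has no period below $m/2$ \cite{Rob}. Indeed, if they had such periods $d_0$ and $d_1$, then
\[
0=u_{m-1-d_0}=u_{m-1-d_0-d_1}=u_{m-1-d_1}=1.
\]
Call this extension $v$. Its occurrences in any string are $h$-separated, and its sets of occurrences in $x$ and $y$ differ. As $\Lambda(n,h)\le16\Lambda(n,k)$, Lemma~\ref{lem:sep} gives $\|F_v\|\ge(c/k)e^{-C\Lambda(n,k)}$.

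For $0\le s\le k-m$, let $\mathcal W_s$ be the set of $k$-mers that contain $v$ at offset $s$. Then
\[
F_v=\zeta^s\sum_{w\in\mathcal W_s}F_w,
\]
because the occurrences of $v$ missed by the right side lie inside the common prefix or the common suffix. Each $k$-mer lies in at most $1+(k-m)/h\le3$ of the sets $\mathcal W_s$. Summing over the at least $k/2$ values of $s$ gives $\frac k2\|F_v\|\le3\|K_x-K_y\|_1$.
\end{proof}

\subsection{Some tools from complex analysis}

\begin{lemma}\label{lem:disk}
Let $0\le\delta\le q$, $\xi\in\mathbb R$ and $e^{-\delta-i\xi}=p+qz$. If $\kappa\xi^2\le\delta$, then $|z|\le1$. If $\xi^2\le q\delta/2$, then $|z|\le e^{-\delta/(11q)}$.
\end{lemma}

\begin{proof}
With $r=e^{-\delta}$ we have $r\delta\le1-r\le q$, and so
\[
q^2(1-|z|^2)=(1-r)(2q-1+r)-2pr(1-\cos\xi)\ge r(q\delta-p\xi^2).
\]
The first claim follows. Under the second hypothesis, $1-|z|^2\ge\delta/(2eq)$.
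\end{proof}

\begin{lemma}\label{lem:lens}
Let $Y\ge1$ and $\vartheta,\eps\in(0,1]$. Let $g$ be entire, with $|g(s)|\le2(1+1/\re s)$ for $\re s>0$ and $|g|\le\eps$ on the segment $[-i\vartheta,i\vartheta]$. Then $|g(1+i\xi)|\le C_Y\,\eps^{c_Y\vartheta}$ for $|\xi|\le Y$.
\end{lemma}

\begin{proof}
Put $\rho=1+(Y+1)^2$ and $U=\{s:\re s>0,\ |s-\rho|^2<\rho^2+\vartheta^2\}$. This domain contains $s_0=1+i\xi$, and it is bounded by the segment and a circular arc. On the arc,
\[
|s^2+\vartheta^2|^2=(|s|^2-\vartheta^2)^2+4\vartheta^2(\re s)^2=4(\rho^2+\vartheta^2)(\re s)^2.
\]
Hence $G(s)=(s^2+\vartheta^2)g(s)$ is bounded by $C_Y$ on the arc and by $\eps$ on the segment.

The angle $\alpha(s)=\int_{-\vartheta}^{\vartheta}\re s\,|s-it|^{-2}\,dt$ subtended by the segment is harmonic in $U$. It equals $\pi$ on the open segment and $\alpha_0=\arctan(\vartheta/\rho)$ on the arc, and $\alpha(s_0)\ge2\vartheta/\rho$. So the harmonic measure of the segment at $s_0$ is
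\[
\frac{\alpha(s_0)-\alpha_0}{\pi-\alpha_0}\ge\frac{\vartheta}{\pi\rho}.
\]
Since $\log|G|$ is subharmonic, $|g(s_0)|\le|G(s_0)|\le C_Y\eps^{\vartheta/(\pi\rho)}$.
\end{proof}

The next variant is used in Section~\ref{sec:sq}.

\begin{lemma}\label{lem:strip}
Let $g$ be analytic with $|g|\le M$ on the strip $0\le\re s\le2b$. Suppose $|g(it)|\le\eps M$, where $\eps\le1$, for all $t$ in a measurable set $E\subseteq[-Yb,Yb]$. Then $|g(b+i\xi)|\le M\eps^{c_Y|E|/b}$ for $|\xi|\le Yb$.
\end{lemma}

\begin{proof}
Bound $\log|g|$ by its Poisson integral. Seen from $b+i\xi$, the left edge has Poisson kernel $1/(4b\cosh(\pi(\xi-t)/2b))$, which is at least $c_Y/b$ on $E$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sep}: An Ingham-type argument}

Remove the common elements of $A$ and $B$, translate both sets, and swap them if necessary. In this way $P_A-P_B=\pm\zeta^{j}(P_{A'}-P_{B'})$, where $j<n$, the sets $A',B'$ are disjoint and $h$-separated, and $0\in A'$. Define
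\[
g(s)=(P_{A'}-P_{B'})(e^{-s/h}).
\]
Separation gives $|g(s)|\le2/(1-e^{-\re s})\le2(1+1/\re s)$ for $\re s>0$.

\begin{lemma}\label{lem:ingham}
There is an absolute constant $Y\ge1$ such that $\max_{|\xi|\le Y}|g(\lambda+i\xi)|\ge c/h$ for every $\lambda\ge0$.
\end{lemma}

\begin{proof}
Fix a nonzero smooth function $\eta\ge0$ supported in $(-\frac14,\frac14)$, and let
\[
G(t)=\sum_{a\in A'}e^{-\lambda a/h}\eta(t-a/h)-\sum_{b\in B'}e^{-\lambda b/h}\eta(t-b/h).
\]
Its Fourier transform is $\widehat G(\xi)=\widehat\eta(\xi)g(\lambda+i\xi)$. Each bump meets at most one other bump, and that one has the opposite sign. So $G$ is a sum of disjointly supported pieces
\[
\varphi(t)=\pm\bigl(\alpha\,\eta(t-t_0)-\beta\,\eta(t-t_0-d)\bigr),\qquad\alpha,\beta\ge0,\quad0\le d<\tfrac12.
\]
For such a piece,
\[
|\widehat\varphi(\xi)|^2=|\widehat\eta(\xi)|^2\bigl((\alpha-\beta)^2+4\alpha\beta\sin^2(\xi d/2)\bigr).
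\]
We have $\sin^2(\xi d/2)\le\xi^2d^2/4$ for all $\xi$, and $\sin^2(\xi d/2)\ge\xi^2d^2/\pi^2$ for $|\xi|\le1$. Hence both $\int|\widehat\varphi|^2$ and $\int\xi^2|\widehat\varphi|^2$ lie within absolute constant factors of $(\alpha-\beta)^2+\alpha\beta d^2$.

By Plancherel's theorem and the disjointness of the supports, both integrals are additive over the pieces. Therefore $\int\xi^2|\widehat G|^2\le\frac12Y^2\int|\widehat G|^2$ for an absolute $Y$. By Markov's inequality, $[-Y,Y]$ carries at least half of $\int|\widehat G|^2$.

The first piece has $\alpha=1$, and either $\beta=0$ or $d\ge1/h$. Thus $\int|\widehat G|^2\ge c/h^2$, and
\[
\max_{|\xi|\le Y}|g(\lambda+i\xi)|^2\int|\widehat\eta|^2\ \ge\ \tfrac12\int|\widehat G|^2\ \ge\ c/h^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Write $F=P_A-P_B$ and $R=R(n,h)$. The leading coefficient of $F(p+qz)$ shows that $\|F\|\ge q^n\ge n^{-n/2}$, so we may assume that $n$ is large. Lemma~\ref{lem:disk} with $\delta=T/n$ gives
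\begin{equation}\label{eq:seg}
|g(hT/n+i\xi)|\le e^T\|F\|\qquad\text{for }0<T\le qn,\quad|\xi|\le\sqrt T/R.
\end{equation}

\textbf{Case 1:} $R^2\le\log2h$, so that $\Lambda(n,h)=R^2$. Take $T=Y^2R^2$, which is at most $\sqrt n\le qn$. Lemma~\ref{lem:ingham} and \eqref{eq:seg} give $c/h\le e^T\|F\|$.

\textbf{Case 2:} $R^2>\log2h$. Take $T=\Lambda(n,h)=(R\log2h)^{2/3}$. Since $\log 2h\le h$, we have $T\le(n/q)^{1/3}\le qn$. Also $\vartheta=\sqrt T/R\le1$. We may assume that $\eps=e^T\|F\|\le1$. Apply Lemma~\ref{lem:lens} to $g(hT/n+\cdot)$, and Lemma~\ref{lem:ingham} with $\lambda=1+hT/n$. Together they give $c/h\le C\eps^{c\vartheta}$. Hence $\log(1/\eps)\le C\log(2h)/\vartheta=CT$, and $\|F\|\ge e^{-CT}$.
\end{proof}

\section{A lower bound for $k$-mer-based algorithms}\label{sec:lb}

Write $R=R(n,k)$, $\Lambda=\Lambda(n,k)$ and $N=\lceil n/4\rceil$.

\begin{lemma}\label{lem:pair}
There is an absolute constant $C_0$ such that the following holds. If $q\ge n^{-1/2}$ and $\Lambda\ge C_0$, then $k\le n/8$, and there are distinct $k$-separated sets $A,B\subseteq[0,n/4]$ with
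\[
\|\zeta^N(P_A-P_B)\|\le e^{-c\Lambda}/k.
\]
\end{lemma}

\begin{proof}[Proof of the second inequality of Theorem~\ref{thm:main} using Lemma~\ref{lem:pair}]
The strings $10^{n-1}$ and $0^n$ show that $\Delta(n,k)\le2$. This settles the case $\Lambda<C_0$.

Otherwise let $x$ and $y$ have their ones at the positions $N+k-1+A$ and $N+k-1+B$. These lie in $[k-1,n-k]$. No $k$-mer with two ones occurs in either string. If $w$ has a single one, at offset $t$, then $F_w=\zeta^{N+k-1-t}(P_A-P_B)$. Finally, $\sum_wF_w=0$ bounds $\|F_{0^k}\|$ by the sum of the other norms. So \eqref{eq:norm} gives $\|K_x-K_y\|_1\le2e^{-c\Lambda}$.
\end{proof}

\subsection{Smoothing by the channel}

\begin{lemma}\label{lem:smooth}
Let $\beta_0=1$ and $\beta_r=(2\sqrt r/(Rk))^r$ for $r\ge1$. Then $\|\zeta^N(\zeta-1)^r\|\le\beta_r$.
\end{lemma}

\begin{proof}
Let $X\sim\Bin(M+1,q)$. The coefficient of $z^i$ in $(z-1)(p+qz)^M$ is
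\[
\Pr[X=i]\,\frac{i-\E X}{(M+1)pq}.
\]
Since $\zeta-1=q(z-1)$, the Cauchy--Schwarz inequality gives $\|(\zeta-1)\zeta^M\|\le(\kappa(M+1))^{-1/2}$. Take $M=\lfloor N/r\rfloor$ and multiply $r$ copies. This gives the bound $(r/(\kappa N))^{r/2}$, and $\kappa N\ge(Rk)^2/4$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pair}: Finite differences and counting}

We have $R^2\ge\Lambda\ge C_0$ and $Rk=\sqrt{\kappa n}\le n^{3/4}$. So if $C_0$ is large, then $n$ is large and $k\le n^{3/4}\le n/8$.

\medskip\noindent\textbf{Case 1:} $\Lambda\le100\log2k$. Let $r=\lfloor\Lambda/500\rfloor\ge1$. Then $8^r\le k$ and $r+1\le R^2/64$. Put $d_j=(-1)^j\binom rj$, and let
\[
A=\{2kj+\max(d_j,0):0\le j\le r\},\qquad B=\{2kj+\max(-d_j,0):0\le j\le r\}.
\]
These sets are distinct and $k$-separated. They lie in $[0,(2r+1)k]\subseteq[0,n/4]$.

For $d\ge0$ we have $\zeta^d=1+d(\zeta-1)+(\zeta-1)^2E_d(\zeta)$, where $E_d$ has nonnegative coefficients with sum $\binom d2$. Therefore
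\[
P_A-P_B=(\zeta-1)(1-\zeta^{2k})^r+(\zeta-1)^2E,\qquad\|E\|\le\sum_jd_j^2\le4^r.
\]
Write $1-\zeta^{2k}=(1-\zeta)(1+\zeta+\dots+\zeta^{2k-1})$. Lemma~\ref{lem:smooth} then gives
\[
\|\zeta^N(P_A-P_B)\|\le(2k)^r\beta_{r+1}+4^r\beta_2
=\frac1{2k}\Bigl(\frac{4\sqrt{r+1}}R\Bigr)^{r+1}+\frac{8\cdot4^r}{R^2k^2}\le\frac{2^{-r}}k.
\]

\medskip\noindent\textbf{Case 2:} $\Lambda>100\log2k$. Then $R^2>\log 2k$, so $\Lambda^{3/2}=R\log2k$. Let
\[
T=\lfloor\Lambda/25\rfloor,\qquad m=\lfloor R\sqrt T/(12e)\rfloor.
\]
Consider the $(2k)^m$ sets $\{3kj+d_j:0\le j<m\}$ with $0\le d_j<2k$. They are $k$-separated and lie in $[0,L]$, where $L=3km\le Rk\sqrt T/(4e)$. Since $T\le\Lambda\le(Rk)^{2/3}\le\sqrt n$, we have $L\le n/4$.

For each such set $A$ put $u_r(A)=\beta_r\sum_{a\in A}\binom ar$. Expanding $\zeta^a$ in powers of $\zeta-1$ and using Lemma~\ref{lem:smooth}, we get
\[
\|\zeta^N(P_A-P_B)\|\le\sum_{r\ge0}|u_r(A)-u_r(B)|.
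\]
Now $u_0(A)=m$, and for $r\ge1$,
\[
0\le u_r(A)\le m(eL/r)^r\beta_r\le m\,2^{-r}(T/r)^{r/2}.
\]
Thus $u_r(A)\le m2^T$ for all $r$, and $u_r(A)\le m2^{-r}$ for $r\ge T$.

Cover $[0,m2^T]^T$ by at most $5^{T^2}$ cubes of side $m2^{-T}$. There are more sets than cubes, since
\[
m\log2k\ \ge\ \frac{\Lambda^{3/2}\sqrt T}{24e}\ \ge\ \frac{125}{24e}\,T^2\ >\ T^2\log5.
\]
So two distinct sets $A,B$ have their vectors $(u_0,\dots,u_{T-1})$ in the same cube. For this pair the norm is at most $(T+2)m2^{-T}$. Since $m\le2\Lambda^2$ and $k\le e^{\Lambda/100}$, this is at most $e^{-c\Lambda}/k$ when $C_0$ is large. \qed

\section{Local statistical queries: Proof of Theorem~\ref{thm:sq}}\label{sec:sq}

Here $p$ is fixed and $n$ is large. Strings are padded with zeros, and $x[j:]$ is the infinite suffix starting at $j$. We use the Chernoff bound
\begin{equation}\label{eq:chernoff}
\Pr[\Bin(m,q)<\ell]\le2^\ell(1-q/2)^m\le e^{-qm/4}\qquad(m\ge4\ell/q).
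\end{equation}

\begin{definition}
A \emph{statistic} with retention $\rho$, locality $\ell$ and weight $M$ is a function of infinite strings of the form
\[
\phi(x)=\E\bigl[\psi(\tilde x[0:\ell-1])\ \big|\ x_0\text{ is retained}\bigr],
\]
where $\psi:\{0,1\}^\ell\to\mathbb C$, $|\psi|\le M$, and each bit is retained with probability $\rho$.
\end{definition}

Conditioning on which source bit lands in position $i$ gives, for $|z|<1$,
\begin{equation}\label{eq:shift}
\sum_{i\ge0}z^i\,\E\,\psi(\tilde x[i:i+\ell-1])=\rho\sum_{j\ge0}(1-\rho+\rho z)^j\phi(x[j:]).
\end{equation}
For $\rho=q$ and $x,y\in\{0,1\}^n$, it follows that
\begin{equation}\label{eq:transfer}
\Bigl\|\sum_{j=0}^{n-1}\bigl(\phi(x[j:])-\phi(y[j:])\bigr)\zeta^j\Bigr\|\le\frac{nM}q\,d_\ell(x,y).
\end{equation}

\subsection{The lower bound}

\begin{proof}[Proof of part 1]
Let $k=\lceil 5\max\{\ell,\ell_0\}/q\rceil$ and $\Lambda=\Lambda(n,k)$. Then $\Lambda$ has the same order as $\Lambda(n,\max\{\ell,\ell_0\})$. Since $d_\ell\le2$, we may assume that $\Lambda\ge C_0$. Take the strings $x,y$ of Section~\ref{sec:lb}.

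If a window of $\ell$ trace bits contains two ones, then some one in the source is followed by $k-1$ bits of which fewer than $\ell$ are retained. By \eqref{eq:chernoff}, this has probability at most $ne^{-ck}$.

On windows with at most one $1$, a query $\psi:\{0,1\}^\ell\to[-1,1]$ agrees with an affine function whose coefficients have modulus at most $2$. On other windows the two differ by at most $2\ell+2$. Also
\[
\sum_i|\E\tilde x_i-\E\tilde y_i|=q\,\|\zeta^{N+k-1}(P_A-P_B)\|\le e^{-c\Lambda}.
\]
Hence $d_\ell(x,y)\le2e^{-c\Lambda}+Cn^2e^{-ck}$. This suffices, because $k\ge\ell_0\ge c\Lambda$ and $\log n=o(k)$.
\end{proof}

\subsection{The upper bound at locality $O(\ell_0)$}

\begin{lemma}\label{lem:word}
For $w\in\{0,1\}^k$ and $m\ge1$, the indicator that a string starts with $w$ is uniformly within $e^{-m}$ of a statistic with retention $q$, locality $O(k+m)$ and weight $e^{O(k+m)}$.
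\end{lemma}

\begin{proof}
A statistic reads its first letter exactly. So it is enough to approximate such an indicator by the expectation of a function of an unconditioned trace. Let
\[
G(\zeta)=\sum_{0\le j_0<\dots<j_{k-1}}\ind{x_{j_0}\cdots x_{j_{k-1}}=w}\,\zeta^{j_{k-1}-(k-1)}.
\]
Then $G(0)$ is the indicator, and $|G(\zeta)|\le(1-|\zeta|)^{-k}$ for $|\zeta|<1$. The same series formed from $\tilde x$, in the variable $z$, has expectation $q^kG(p+qz)$. Hence the coefficient $G_r$ of $z^r$ in $G(p+qz)$ is the expectation of a function of the first $k+r$ trace bits that is bounded by $2^{k+r}q^{-k}$.

The function $G\bigl(\frac{p+v}{1+pv}\bigr)=\sum_rh_rv^r$ is analytic for $|v|<1$. It is bounded by $C^k$ on $|v|=\sqrt p$, and it equals $G(0)$ at $v=-p$. By Cauchy's estimates,
\[
\Bigl|G(0)-\sum_{r\le J}h_r(-p)^r\Bigr|\le C^kp^{J/2}.
\]
The substitution is $z=(1+p)v/(1+pv)$. So $h_r$ is a linear combination of $G_0,\dots,G_r$ with coefficients at most $(2/q)^r$ in modulus. Take $J=\lceil C(k+m)\rceil$.
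\end{proof}

\begin{proof}[Proof of part 2]
Let $k=\ell_0$ and $x\ne y$. Apply Theorem~\ref{thm:main} to $x0^{k-1}$ and $y0^{k-1}$. Then use \eqref{eq:norm}, Lemma~\ref{lem:word} and \eqref{eq:transfer}. For $\ell\ge C(k+m)$ we obtain
\[
e^{-C\ell_0}\le2^k\bigl(ne^{C(k+m)}d_\ell(x,y)+2ne^{-m}\bigr).
\]
Take $m$ to be a large constant multiple of $\ell_0$.
\end{proof}

\subsection{Zooming out from the first discrepancy}

\begin{definition}
Let $a,b:\Z\to[-1,1]$, $f=a-b$ and $\Omega=\sqrt L/\sigma$. The pair $(a,b)$ is \emph{$(\sigma,L)$-abrupt} if:
\begin{enumerate}
\item[(i)] $|f(t)|\le e^{L+\theta t+\theta^2\sigma^2}$ for all $t\in\Z$ and $\theta\ge0$;
\item[(ii)] for every $\varsigma\ge\sigma$ there is $|\xi|\le9\Omega$ with $\bigl|\sum_tf(t)e^{-t^2/2\varsigma^2}e^{-(\Omega+i\xi)t}\bigr|\ge e^{-L}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:zoom}
There is an absolute constant $C_1$ with the following property. Let $(a,b)$ be $(\sigma,L)$-abrupt, with $\sigma'\ge2\sigma\ge2$ and $\log4\sigma'\le L\le\sigma^2/81$. Put
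\[
W(t)=\frac{e^{-t^2/2\sigma'^2}}{4\sigma'},\qquad V_a(t,\omega)=\sum_{d\in\Z}W(d)e^{-i\omega d}a(t+d).
\]
Then there are $m\le4$, frequencies $\omega_1,\dots,\omega_m\in[-9\Omega,9\Omega]$ and $|\gamma|=1$ such that
\[
a'(t)=\re\Bigl(\gamma\prod_{j=1}^mV_a(t,\omega_j)\Bigr),\qquad b'(t)=\re\Bigl(\gamma\prod_{j=1}^mV_b(t,\omega_j)\Bigr)
\]
form a $(\sigma',C_1L)$-abrupt pair.
\end{lemma}

\begin{proof}
Note that $\sum_{j\in\Z}W(j-t)\le1$ for all real $t$. Write $\alpha(\omega)=V_a(0,\omega)$, $\beta(\omega)=V_b(0,\omega)$ and $\Theta=9\Omega\le1$.

\emph{Step 1: $\alpha-\beta$ is large at most frequencies.} Let $\Phi(s)=\sum_tf(t)W(t)e^{-st}$, so that $\Phi(i\omega)=\alpha(\omega)-\beta(\omega)$. By (i) with $\theta=\re s$, we have $|\Phi|\le e^{5L}$ on $0\le\re s\le2\Omega$. By (ii), $|\Phi(\Omega+i\xi)|\ge e^{-2L}$ for some $|\xi|\le\Theta$. Take $\eps=e^{-CL}$ with $C$ a large absolute constant. By Lemma~\ref{lem:strip}, the symmetric set
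\[
E=\{\omega\in[-\Theta,\Theta]:|\alpha(\omega)-\beta(\omega)|\ge\eps\}
\]
omits less than $\Theta/2$ of the measure of $[-\Theta,\Theta]$.

\emph{Step 2: a linearity test.} Call a tuple of at most four frequencies in $[-\Theta,\Theta]$ \emph{balanced} if $|\sum\omega_j|\le1/\sigma'$. Put $\eta=\eps^5/(1000\sigma')$. We claim that some balanced tuple satisfies
\[
\Bigl|\prod\alpha(\omega_j)-\prod\beta(\omega_j)\Bigr|>\eta.
\]
Suppose not. The tuple $(\omega,-\omega)$ gives $\bigl||\alpha|^2-|\beta|^2\bigr|\le\eta$, so $|\alpha|\ge\eps/3$ on $E$. On $E$ define $\chi=\beta/\alpha$. Then $\chi(-\omega)=\overline{\chi(\omega)}$ and $|\chi-1|\ge\eps$. For balanced tuples from $E$,
\[
\Bigl|\prod\chi(\omega_j)-1\Bigr|\le\mu:=81\eta/\eps^4.
\]
Pick $\theta^*\in E\cap[0,\Theta/2]$. Choose $0=\theta_0\le\dots\le\theta_J=\theta^*$ with steps at most $1/\sigma'$ and $J\le\sigma'$. By the measure bound, for each $j$ there is $\nu_j\in E\cap[0,\Theta]$ with $\theta_j-\nu_j\in E$. Put $c_j=\chi(\nu_j)\chi(\theta_j-\nu_j)$. Each of the numbers
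\[
c_0,\qquad c_{j+1}\overline{c_j}\ \ (0\le j<J),\qquad c_J\overline{\chi(\theta^*)},\qquad|\chi(\theta^*)|^2
\]
is a balanced product, and so lies within $\mu$ of $1$. Adding arguments gives $|\arg\chi(\theta^*)|\le2(J+2)\mu$. Hence $|\chi(\theta^*)-1|\le(2J+5)\mu<\eps$, a contradiction.

Use the tuple from the claim to define $a'$ and $b'$. Choose $\gamma$ so that $f'=a'-b'$ has $|f'(0)|>\eta$.

\emph{Step 3: the new pair is abrupt.} The formula
\[
V_a(t,\omega)=e^{i\omega t}\sum_jW(j-t)e^{-i\omega j}a(j)
\]
extends $V_a$ to an entire function of $t$. This extends $f'$ as well, because the real part is the average of two such products, with opposite frequencies. For real $t,v$ we have
\[
|W(t+iv)|=W(t)e^{v^2/2\sigma'^2},\qquad\sum_jW(j-t)e^{\theta j}\le e^{\theta t+\theta^2\sigma'^2/2}.
\]
Telescope the difference of the two products, and use (i), balancedness and $\sigma'\ge2\sigma$. This gives
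\begin{equation}\label{eq:entire}
|f'(t+iv)|\le4\exp\bigl(L+|v|/\sigma'+2v^2/\sigma'^2+\theta t+\theta^2\sigma'^2\bigr)\qquad(\theta\ge0).
\end{equation}
Taking $v=0$ proves (i) with $L'=C_1L$.

For (ii), let $\Omega'=\sqrt{L'}/\sigma'$, $\varsigma\ge\sigma'$ and $g(t)=f'(t)e^{-t^2/2\varsigma^2-\Omega't}$. Use \eqref{eq:entire} with $\theta=0$ for $t\ge0$ and $\theta=2\Omega'$ for $t<0$. We get
\[
|g(t+iv)|\le7\exp\bigl(L+4L'+3v^2/\sigma'^2-\Omega'|t|\bigr).
\]
Moving the contour to $v=-\xi\sigma'^2/6$ bounds the Fourier transform of $g$ on $\mathbb R$:
\[
|\widehat g(\xi)|\le(14/\Omega')\exp(L+4L'-\xi^2\sigma'^2/12).
\]
Hence $\frac1{2\pi}\int_{|\xi|\ge9\Omega'}|\widehat g|\le e^{-L'}$.

Let $S(\xi)=\sum_{t\in\Z}g(t)e^{-i\xi t}$. By Poisson summation, $S(\xi)=\sum_{j\in\Z}\widehat g(\xi+2\pi j)$. Since $f'(0)=\frac1{2\pi}\int_{-\pi}^\pi S$, we obtain
\[
\eta<\max_{|\xi|\le9\Omega'}|S(\xi)|+e^{-L'}.
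\]
For $C_1$ large we have $\eta\ge2e^{-L'}$, and (ii) follows.
\end{proof}

\subsection{The upper bound at every locality}

We will use the following identity, in which $Z$ is a standard Gaussian and $\mu$ is any real number:
\begin{equation}\label{eq:gauss}
e^{-t^2/2\sigma^2}=e^{\mu^2/2}\,\E\bigl[e^{i\mu Z}e^{-(\mu+iZ)t/\sigma}\bigr].
\end{equation}

\begin{proof}[Proof of part 3]
Let $B$ be a large constant. The function $\tau(n,\ell)$ is nondecreasing in $\ell$, and Theorem~\ref{thm:main} gives $\tau(n,1)\ge q\Delta(n,1)/n\ge e^{-Cn^{1/3}}$. So we may assume that $\log^{2B}n\le\ell\le\sqrt n$.

Extend $x\ne y$ by zeros in both directions. Re-index them so that the first discrepancy is at $0$. The original strings now start at $-i_0$, where $0\le i_0<n$.

Choose scales $\sigma_0<\dots<\sigma_{r^*}=\ell/\log^Bn$ with $\sigma_{r+1}=\sigma_r^{6/5}$ and $\log^Bn\le\sigma_0<\log^{6B/5}n$. Then $r^*\le6\log\log n$. We fix $B$ so large that $(C_1+10)^{r^*+1}/q\le\sigma_0^{0.005}$ and $\sigma_0^{0.7}\ge\log4n$. Put
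\[
L_r=C_1^r\sigma_0^{0.7},\qquad H=\sigma_0^{0.36},\qquad\rho_r=4^{r-r^*}q.
\]
Thus $L_r\le\sigma_0^{0.705}=o(H^2)$ and $1/\rho_r\le\sigma_0^{0.005}$.

\emph{Step 1: the induction.} The pair $(a_0,b_0)=(x,y)$ is $(\sigma_0,L_0)$-abrupt. Condition (i) is immediate. For (ii), let $\Omega=\sigma_0^{-0.65}$ and
\[
\Phi(s)=\sum_{t\ge0}(x_t-y_t)e^{-t^2/2\varsigma^2-st}.
\]
Then $|\Phi|\le2/\Omega$ for $\re s\ge\Omega$, and $|\Phi(\Omega+1)|\ge1-1/(e-1)$. Lemma~\ref{lem:strip} with $b=1$ gives
\[
\max_{|\xi|\le\Omega}|\Phi(\Omega+i\xi)|\ge\exp\bigl(-C\Omega^{-1}\log(1/\Omega)\bigr)\ge e^{-L_0}.
\]
Lemma~\ref{lem:zoom} now produces $(\sigma_r,L_r)$-abrupt pairs $(a_r,b_r)$ for all $r\le r^*$.

\emph{Step 2: simulation from one trace.} We claim that there are an integer $\nu_r\ge0$ and a statistic $\phi_r$ such that
\[
|\phi_r(x[t-\nu_r:])-a_r(t)|\le\eps_r:=10^re^{-H^2/3}\qquad(t\in\Z),
\]
and likewise for $y$ and $b_r$. The statistic has retention $\rho_r$, locality $m_r\le600H^2\sigma_r$, and weight $M_r=e^{3(4^r-1)H}\le e^{H^2}$.

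For $r=0$ take $\phi_0(x)=x_0$. For the inductive step, drop the index $r$ and write $\sigma'=\sigma_{r+1}$. Fix one of the frequencies $\omega$ from Lemma~\ref{lem:zoom}, and let $G=\lceil H\sigma'\rceil$.

In $V_a(t,\omega)$, first replace $a(t+d)$ by $\phi(x[t+d-\nu:])$, which has modulus at most $2$. This costs at most $\eps$. Next discard the terms $d<-G$, expand $W$ by \eqref{eq:gauss} with $\mu=1$, and discard the event $|Z|>H$. This costs $O(e^{H-H^2/2})$. What remains is an average of sums
\[
\frac{\gamma'}{\sigma'}\sum_{d\ge0}e^{-ud}\phi(x[t-\nu-G+d:]),\qquad|\gamma'|\le e^{H+1},\quad u=\frac{1+iZ}{\sigma'}+i\omega.
\]
Here $\re u=1/\sigma'\le\rho$, and
\[
(\im u)^2\le(10H/\sigma)^2\le100\sigma^{-1.28}\le\rho/(2\sigma').
\]
Apply Lemma~\ref{lem:disk} with retention probability $\rho$. It gives $e^{-u}=1-\rho+\rho z$ with $|z|\le e^{-1/(11\rho\sigma')}$, so that $\sum_i|z|^i\le22\rho\sigma'$.

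Rewrite each sum by \eqref{eq:shift}, and keep only the terms $i<J:=\lceil33H^2\sigma'\rceil$. This costs at most $22e^{H+1}Me^{-3H^2}$. Set $\nu_{r+1}=\nu+G+1$. We have shown that $V_a(t,\omega)$ is within $\eps+e^{-H^2/3}$ of a statistic evaluated at $x[t-\nu_{r+1}:]$. That statistic has retention $\rho$, locality $m+J$ and weight $e^{2H}M$.

It remains to multiply up to four such statistics, for which we split the trace as in \cite{BVW}. Take a trace with retention $4\rho$. Independently give each of its bits a label $S\subseteq\{1,2,3,4\}$, where each nonempty $S$ has probability $\rho^{|S|}(1-\rho)^{4-|S|}/(4\rho)$. For $j=1,\dots,4$, the bits whose labels contain $j$ form four independent traces with retention $\rho$.

Each label contains $j$ with probability $1/4$. So, except with probability $4e^{-(m+J)}$, the first $16(m+J)$ bits supply $m+J$ bits of each of the four traces. Multiply the query functions, output $0$ in the exceptional event, and average over the labels. Then multiply by $\gamma$ and take the real part.

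The result is a statistic with retention $4\rho$, locality $16(m+J)+1\le600H^2\sigma'$ and weight $(e^{2H}M)^4\le M_{r+1}$. Its error is at most $5(\eps+e^{-H^2/3})\le\eps_{r+1}$. The same computation applies to $y$, which proves the claim.

\emph{Step 3: from scale $\ell$ to scale $n$.} Drop the index $r^*$. The statistic $\phi$ has retention $q$ and locality $m\le600H^2\sigma\le\ell$. Put $\lambda=H^2/\sigma=o(1)$ and
\[
f^*(t)=\phi(x[t-\nu:])-\phi(y[t-\nu:]),\qquad\Psi(s)=\sum_{t\in\Z}f^*(t)e^{-st}.
\]
Always $|f^*|\le2M$. For $t\le-Cm$, coupling the deletions and using \eqref{eq:chernoff} gives $|f^*(t)|\le2Me^{-c|t|}$. Since $m\lambda\le600H^4$, it follows that
\begin{equation}\label{eq:Psi}
|\Psi(s)|\le e^{CH^4}\qquad(n^{-3}\le\re s\le2\lambda).
\end{equation}

By Step 2, $|f^*-(a-b)|\le e^{-H^2/4}$. So (ii) with $\varsigma=\sigma$ holds for $f^*$, with $e^{-L}/2$ in place of $e^{-L}$. Expand the Gaussian in that sum by \eqref{eq:gauss} with $\mu=H^2-\sqrt L$. This gives, for some $|\xi_0|\le9\lambda$,
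\[
e^{H^4/2}\,\E\bigl|\Psi(\lambda+i\xi_0+iZ/\sigma)\bigr|\ge e^{-L}/2.
\]
By \eqref{eq:Psi}, the event $|Z|>CH^2$ contributes at most $e^{-L}/4$ when $C$ is large. Hence $|\Psi(\lambda+i\xi)|\ge e^{-H^4}$ for some $|\xi|\le C\lambda$.

Let $\vartheta=\min\{\lambda,(\lambda/n)^{1/3}\}$ and $\delta=\kappa\vartheta^2$, so that $n^{-3}\le\delta\le\lambda/2$. Lemma~\ref{lem:strip} on the strip $\delta\le\re s\le2\lambda-\delta$ yields
\begin{equation}\label{eq:low}
\max_{|\xi|\le\vartheta}|\Psi(\delta+i\xi)|\ge\exp(-CH^4\lambda/\vartheta).
\end{equation}

Finally we bound these values in terms of $d_\ell(x,y)$. Let $s=\delta+i\xi$ with $|\xi|\le\vartheta$. Passing to the original index $j=t-\nu+i_0$ costs a factor of at most $e^{n\delta}$. By Lemma~\ref{lem:disk} and \eqref{eq:transfer}, the terms with $j\ge0$ contribute at most $nMd_\ell(x,y)/q$.

For $j<0$, the statistic reads $1+\Bin(|j|-1,q)$ zeros and then the start of the actual trace. The corresponding difference is therefore at most $Md_\ell(x,y)\Pr[\Bin(|j|-1,q)<m]$ in modulus. By \eqref{eq:chernoff}, these terms contribute at most $e^{CH^4}d_\ell(x,y)$ in total. Thus
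\[
|\Psi(s)|\le e^{n\delta+CH^4}d_\ell(x,y).
\]
Comparing with \eqref{eq:low}, we get
\[
\log\frac1{d_\ell(x,y)}\le n\delta+CH^4\lambda/\vartheta\le CH^4(1+n\lambda^2)^{1/3}.
\]
Both $H$ and $\lambda\ell$ are polylogarithmic in $n$, so the proof is complete.
\end{proof}

\begin{thebibliography}{CGLSZ23}
\bibitem[BKL99]{BKL} C. Baiocchi, V. Komornik and P. Loreti. Ingham type theorems and applications to control theory. \emph{Boll. Unione Mat. Ital. B} (8) 2, 1999.
\bibitem[BKKM04]{BKKM} T. Batu, S. Kannan, S. Khanna and A. McGregor. Reconstructing strings from random traces. SODA 2004.
\bibitem[BE97]{BE} P. Borwein and T. Erd\'elyi. Littlewood-type problems on subarcs of the unit circle. \emph{Indiana Univ. Math. J.} 46, 1997.
\bibitem[BEK99]{BEK} P. Borwein, T. Erd\'elyi and G. K\'os. Littlewood-type problems on $[0,1]$. \emph{Proc. London Math. Soc.} 79, 1999.
\bibitem[BVW26]{BVW} A. Burudgunte, P. Valiant and H. Wang. Quasipolynomial trace reconstruction. arXiv:2607.04073.
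\bibitem[Cha21]{Cha} Z. Chase. Separating words and trace reconstruction. STOC 2021.
\bibitem[CDLS24]{CDLS} X. Chen, A. De, C. H. Lee and R. A. Servedio. Trace reconstruction from local statistical queries. arXiv:2407.11177.
\bibitem[CDLSS21]{CDLSS} X. Chen, A. De, C. H. Lee, R. A. Servedio and S. Sinha. Polynomial-time trace reconstruction in the smoothed complexity model. SODA 2021.
\bibitem[CGLSZ23]{CGLSZ} K. Cheng, E. Grigorescu, X. Li, M. Sudan and M. Zhu. On $k$-mer-based and maximum likelihood estimation algorithms for trace reconstruction. arXiv:2308.14993.
\bibitem[DOS19]{DOS} A. De, R. O'Donnell and R. A. Servedio. Optimal mean-based algorithms for trace reconstruction. \emph{Ann. Appl. Probab.} 29, 2019.
\bibitem[Ing36]{Ing} A. E. Ingham. Some trigonometrical inequalities with applications to the theory of series. \emph{Math. Z.} 41, 1936.
\bibitem[JTZ97]{JTZ} S. Jaffard, M. Tucsnak and E. Zuazua. On a theorem of Ingham. \emph{J. Fourier Anal. Appl.} 3, 1997.
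\bibitem[Kaz26]{Kaz} T. Kazana. Separating binary words with $O(n^{1/3}\log^2n)$ states. arXiv:2612.08169.
\bibitem[MS22]{MS} K. Mazooji and I. Shomorony. Substring density estimation from traces. arXiv:2210.10917.
\bibitem[NP17]{NP} F. Nazarov and Y. Peres. Trace reconstruction with $\exp(O(n^{1/3}))$ samples. STOC 2017.
\bibitem[Ope26a]{OAa} OpenAI. A latest-anchor induction with spectrally compact masks for worst-case trace reconstruction. Preprint, github.com/openai/math, 2026.
\bibitem[Ope26b]{OAb} OpenAI. Uniform quasipolynomial-time trace reconstruction. Preprint, github.com/openai/math, 2026.
\bibitem[Ope26c]{OAc} OpenAI. Quantitative lower bounds for trace reconstruction. Preprint, github.com/openai/math, 2026.
\bibitem[Rob89]{Rob} J. M. Robson. Separating strings with small automata. \emph{Inform. Process. Lett.} 30, 1989.
\bibitem[Xu26]{Xu} C. Xu. An elementary proof of the $\widetilde O(n^{1/3})$ bound for separating words. arXiv:2609.08191.
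\end{thebibliography}

\end{document}
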